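\documentclass[eqsecnum,aps,prd,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Exact Vacuum Energy Flux Distributions in Two Spacetime Dimensions\\ for Compactly Supported and Other Semiclassical Sampling Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum distributions of the averaged energy flux and energy density in two dimensional conformal field theory are obtained for sampling functions with a rational logarithmic derivative. This class contains the Gaussian-like and Lorentzian-like functions solved previously, as well as smooth functions of compact support. The moment generating function is given by an explicit formula in finitely many parameters, which obey ordinary differential equations. We integrate these equations for Pearson functions, for reciprocal polynomials, and for the standard bump function $\exp[-1/(1-u^2)]$. Pearson functions, including compactly supported ones, give a variance-gamma flux distribution. The bump function gives a new distribution, expressed through modified Bessel functions. For central charge $c$, its tail is proportional to $|F|^{c/6-1}\e^{-\beta|F|}$ with an explicit $\beta$. The tail is thus exponential, although the Fourier transform of the sampling function decays only as a stretched exponential. For $c<12$ the distribution behaves as $|F|^{c/12-1}\,|\log|F||^{-c/4}$ at the origin.
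\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the vacuum probability distribution of the time averaged energy flux in two dimensional conformal field theory (CFT), especially when the averaging lasts for a finite time. Fewster and Ford~\cite{FF24} found this distribution, and the joint distribution of flux and energy density, for Gaussian-like and Lorentzian-like sampling functions. Their input was the shifted Gamma distribution of a chiral component of the stress tensor, known for these functions from Refs.~\cite{FFR10,FH19,AF20}. For smooth functions of compact support they gave only a heuristic form for the tail. Conformal welding~\cite{FH19} applies to such functions in principle, but to our knowledge no distribution has been found for any of them. (M\"obius images of the half-line functions in Refs.~\cite{FH19,AF20} have compact support, but have only finitely many derivatives at one endpoint.)

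Here we treat sampling functions $f$ for which $f'/f$ is rational, under a mild condition on their zeros. Following the usage for orthogonal polynomials, we call them \emph{semiclassical}. Every smooth nonnegative function of compact support is a limit of such functions. Our general result is the formula~\eqref{eq:main} for the moment generating function. We then give three complete solutions. Equation~\eqref{eq:pearson} covers the Pearson functions, Eq.~\eqref{eq:disc} the reciprocal polynomials, and Eq.~\eqref{eq:bump} the smooth, compactly supported bump function. In the last case we prove the asymptotic forms~\eqref{eq:tail} and~\eqref{eq:origin} of the flux distribution for large and small arguments.

\section{Vacuum Energy Density and Flux}
\label{sec:review}

We begin with the results of Refs.~\cite{FF24,FFR10,FH05} that will be needed. Consider a unitary, positive energy CFT whose chiral components $T_R$ and $T_L$ have the same central charge $c$. A unit of time is fixed, so that all quantities are dimensionless. Let $T(f)=\int f(u)T_R(u)\,du$, and let
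\begin{equation}
M(\mu)=\langle \e^{\mu T(f)}\rangle
\end{equation}
be the generating function of its vacuum distribution. The two averaged components are independent and identically distributed. Their sum is the averaged energy density $\rho$, and their difference is the averaged flux $F$. Therefore
\begin{equation}
M_\rho(\mu)=M(\mu)^2,\qquad M_F(\mu)=M(\mu)M(-\mu),\qquad
P(\rho,F)=\tfrac12P_R\!\left(\tfrac{\rho+F}{2}\right)P_R\!\left(\tfrac{\rho-F}{2}\right),
\label{eq:joint}
\end{equation}
where $P_R$ is the probability density of $T(f)$ and $P(\rho,F)$ is the joint density~\cite{FF24}. The variance of $T(f)$ is $G_2[f]$, and for $f\ge0$ its quantum inequality bound~\cite{FH05} is $-\omega_0[f]$, where
\begin{equation}
G_2[f]=\frac{c}{48\pi^2}\int_0^\infty \nu^3|\hat f(\nu)|^2\,d\nu,\qquad
\omega_0[f]=\frac{c}{12\pi}\int \left[(\sqrt f\,)'\right]^2du .
\label{eq:G2}
\end{equation}
We write $\omega_0=\omega_0[f]$ and $\Phi(\mu)=\e^{\omega_0\mu}M(\mu)$, so that $M_F(\mu)=\Phi(\mu)\Phi(-\mu)$. The shifted Gamma distribution has $\Phi=(1-\mu/\beta)^{-\alpha}$. The flux then has the variance-gamma distribution~\cite{FF24}
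\begin{equation}
P_F(F)=\frac{\beta\,(\beta|F|/2)^{\alpha-1/2}}{\sqrt\pi\,\Gamma(\alpha)}K_{\alpha-1/2}(\beta|F|).
\label{eq:VG}
\end{equation}

The method of Fewster, Ford and Roman~\cite{FFR10} (see also Ref.~\cite{Haba}) is based on the flow equation
\begin{equation}
\dot f=f\star f,\qquad (f\star f)(u)=\int\frac{f(w)f'(u)-f'(w)f(u)}{2\pi(w-u)}\,dw,
\label{eq:flow}
\end{equation}
where the dot denotes $\partial/\partial\lambda$. Define
\begin{equation}
C(z)=\frac1{2\pi}\int\frac{f(w)}{w-z}\,dw,\qquad C(u\pm i0)=g(u)\pm\tfrac i2f(u).
\label{eq:C}
\end{equation}
Then $\hat g(\nu)=\frac i2\sgn(\nu)\hat f(\nu)$ and $f\star f=[f,g]$, where $[f,g]=f'g-fg'$. A solution $f_\lambda$ with $f_0=f$ gives
\begin{equation}
\log M(\mu)=\int_0^\mu(\mu-\lambda)\,G_2[f_\lambda]\,d\lambda .
\label{eq:W}
\end{equation}

In Ref.~\cite{FFR10} this was derived as a relation between moments. We need it for the distribution itself, and for functions of finite smoothness. Put $u=\tan(\theta/2)$ and $\tilde f(\theta)=2f(u)/(1+u^2)$, and let $H^s$ denote the Sobolev spaces. We call a family of real integrable functions $f_\lambda$ \emph{regular} if $f_\lambda$ is continuous in $\lambda$ with values in $H^2(\mathbb R)$, and $\tilde f_\lambda$ is continuous in $H^s(S^1)$ for some $s>2$ and continuously differentiable in $H^1(S^1)$. Appendix~\ref{app} proves the following. \emph{If Eq.~\eqref{eq:flow} has a regular solution on an open interval $J\ni0$, then $M(\mu)$ is finite for $\mu\in J$ and is given by Eq.~\eqref{eq:W}.}

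\section{Semiclassical Sampling Functions}
\label{sec:semi}

We say that a nonzero, continuous, integrable function $f\ge0$ is semiclassical if
\begin{enumerate}
\item[(i)] $f'=Rf$ away from the poles of a real rational function $R$, and
\item[(ii)] $f(u)=O(|u-a|^k)$, for some $k>3/2$, at each real pole $a$ of $R$.
\end{enumerate}
The function may vanish on some of the intervals between the real poles. Sampling functions are normalized by $\int f=1$, but the flow does not preserve this condition.

\subsection{Reduction of the Flow Equation}

Let the finite pole $a$ of $R$ have order $n_a$ and residue $k_a$. Then $R=\phi'$, where
\begin{equation}
\phi(u)=\Pi(u)+\sum_a\Big[k_a\log(u-a)+\sum_{m=1}^{n_a-1}\frac{p_{a,m}}{(u-a)^m}\Big]
\label{eq:phi}
\end{equation}
and $\Pi$ is a polynomial. On each interval between real poles, $f$ is a constant multiple of $\e^\phi$. We hold these constants and the $k_a$ fixed. The positions $a$, the $p_{a,m}$ and the coefficients of $\Pi$ are regarded as parameters, subject to the reality of $R$. Conditions (i) and (ii) and integrability survive small changes of the parameters.

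On either side of a real pole, $f$ takes one of two forms in the variable $x=u-a$. If $n_a=1$, it is $|x|^{k_a}$ times a smooth function of $x$ and the parameters. If $n_a>1$, it is smooth in $x$ and the parameters, and vanishes to infinite order at $x=0$. The same alternatives hold for $\tilde f$ at $u=\infty$, with $x=1/u$ and a power greater than $3$. A one-sided power $|x|^k$ lies locally in $H^s$ for $s<k+\frac12$. Translations act continuously on $H^s$, and are continuously differentiable as maps from $H^s$ to $H^{s-1}$. Hence any smooth curve of parameters defines a regular family.

Substituting $f'=Rf$ in Eq.~\eqref{eq:flow} gives $f\star f=Sf$, where
\begin{equation}
S(u)=\frac1{2\pi}\int f(w)\,\frac{R(u)-R(w)}{w-u}\,dw=R(u)C(u)-C'(u).
\label{eq:S}
\end{equation}
The last form holds off the real axis, by an integration by parts. The first form shows that $S$ is a real rational function, a fact that goes back to Laguerre~\cite{Laguerre}. Its finite poles are among those of $R$, with orders at most $n_a$. If $R$ has a pole of order $d\ge1$ at infinity, the polynomial part of $S$ has degree at most $d-1$. Otherwise $S(\infty)=0$. The coefficients of $S$ are linear combinations of the integrals $\int f(w)(w-a)^{-m}dw$ with $m\le n_a$, and $\int f(w)w^m dw$ with $m<d$. These are smooth functions of the parameters.

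The flow equation is now
\begin{equation}
\dot\phi=S.
\label{eq:ODE}
\end{equation}
In this equation the coefficient of $(u-a)^{-n_a}$ determines $\dot a$, the other polar coefficients determine the $\dot p_{a,m}$, and the polynomial part determines $\dot\Pi$. It is therefore a finite system of ordinary differential equations with smooth coefficients. It has a solution near $\lambda=0$, and this gives a regular solution of Eq.~\eqref{eq:flow}. In what follows, $J\ni0$ is any open interval on which the solution exists, with the poles remaining distinct and keeping their orders.

We will need the local form of Eq.~\eqref{eq:ODE}. Near a finite pole, with $x=u-a$, $n=n_a$ and $k=k_a$, write
\begin{equation}
R=x^{-n}N_a(x),\qquad \phi=\text{(negative powers of $x$)}+k\log x+\phi_a+O(x),
\end{equation}
so that $N_a(0)\ne0$. Also
\begin{equation}
C\sim\sum_{j\ge0}c_jx^j,\qquad c_j=\frac1{2\pi}\int\frac{f(w)}{(w-a)^{j+1}}\,dw .
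\end{equation}
If $a$ lies outside the support of $f$, this is a Taylor series. Otherwise we let $x\to0$ along the imaginary axis, where $|w-u|\ge|w-a|$, and use dominated convergence. For $n>1$ this gives asymptotic series for $C$ and its derivatives, so Eq.~\eqref{eq:S} holds term by term. For $n=1$ it gives $C=c_0+c_1x+o(x)$ and $C'\to c_1$, which is all that we use.

Let $D$ be the $\lambda$ derivative at fixed $x$, and put $B=C+\dot a$. Then
\begin{equation}
D\phi=S+\dot aR=RB-C'.
\label{eq:local}
\end{equation}
The left-hand side has a pole of order at most $n-1$. It follows that
\begin{equation}
\dot a=-c_0,\qquad B=c_1x+\cdots .
\label{eq:adot}
\end{equation}

\subsection{The Generating Function}

The two integrations implicit in Eq.~\eqref{eq:W} can both be done exactly. Let $\psi=\sqrt{f_\lambda}$. Where $f_\lambda>0$, the flow equation reads $\dot\psi=g\psi'-\frac12g'\psi$, which implies
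\begin{equation}
\partial_\lambda(\psi'^2)=(g\,\psi'^2)'-\tfrac12f'g''.
\end{equation}
Integrate this over an interval on which $f_\lambda>0$, stopping a distance $\epsilon$ from each finite endpoint $a(\lambda)$. The boundary term there is $(g+\dot a)\psi'^2$. The function $g\in H^2(\mathbb R)$ is Lipschitz, and $\dot a=-g(a)$ by Eq.~\eqref{eq:adot}. The boundary term is thus $O(\epsilon^{k-1})$, with $k$ as in (ii), locally uniformly in $\lambda$. At an infinite endpoint $g$ is bounded and $\psi'\to0$. Letting $\epsilon\to0$ and using Parseval's theorem, we find
\begin{equation}
\frac{d}{d\lambda}\omega_0[f_\lambda]=-\frac{c}{24\pi}\int f'g''\,du=G_2[f_\lambda].
\end{equation}
Equation~\eqref{eq:W} therefore becomes
\begin{equation}
\log\Phi(\mu)=\int_0^\mu\omega_0[f_\lambda]\,d\lambda,\qquad \mu\in J.
\label{eq:first}
\end{equation}

For the second integration, we integrate by parts and expand $R'$ in partial fractions:
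\begin{equation}
\omega_0[f]=\frac{c}{48\pi}\int f'R\,du=-\frac{c}{48\pi}\int fR'\,du=-\frac c{24}\sum_a\Res_a(CR').
\label{eq:res}
\end{equation}
The sum is over the poles of $R$, and the residues are those of the series above. If infinity is a pole, it is included, using $C\sim-(2\pi)^{-1}\sum_j u^{-j-1}\int f(w)w^j\,dw$ and $\Res_\infty u^{-1}=-1$. We now show that each residue has the form $-\dot\tau_a$.

First let $n=1$, so that $\Res_a(CR')=-kc_1$. The constant term of Eq.~\eqref{eq:local} is $\dot\phi_a=(k-1)c_1$. Provided that $k\neq1$, we may take
\begin{equation}
\tau_a=\frac{k_a}{k_a-1}\,\phi_a\qquad(n_a=1).
\label{eq:tau1}
\end{equation}

Next let $n>1$. Since $\Res_aR'=0$, we can replace $C$ by $B$ in the residue. Using $R'=R\,[-n/x+(\log N_a)']$ and integrating by parts within the residue gives
\begin{equation}
\Res_a(CR')=-n\Res_a(RB/x)-\Res_a[(RB)'\log N_a].
\label{eq:split}
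\end{equation}
By Eq.~\eqref{eq:local}, $\Res_a(RB/x)=\dot\phi_a+c_1$ and $(RB)'=DR+C''$. The leading coefficient in the latter relation gives $D\log N_a(0)=(1-n)c_1$. The term $C''\log N_a$ has no residue. Furthermore,
\begin{equation}
\Res_a(DR\,\log N_a)=D\Res_a(R\log N_a)-\Res_a(DR),
\end{equation}
and the last term vanishes because $k$ is constant. Inserting these results in Eq.~\eqref{eq:split}, we obtain
\begin{equation}
\tau_a=n_a\phi_a-\frac{n_a}{n_a-1}\log N_a(0)+\Res_a(R\log N_a)\qquad(n_a>1).
\label{eq:tau2}
\end{equation}

Finally, suppose that $R=u^dN_\infty(1/u)$ with $d\ge1$ and $N_\infty(0)\neq0$. Let $\phi_\infty=\Pi(0)$, which is the constant term of $\phi$ at infinity. Here $RC=\dot\phi+C'$ with $C'=O(u^{-2})$, and $R'=R\,[d/u+\partial_u\log N_\infty]$. The same steps give
\begin{equation}
\tau_\infty=d\,\phi_\infty+\Res_\infty(R\log N_\infty).
\label{eq:tau3}
\end{equation}

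Let $\tau[f]$ be the sum of the $\tau_a$ over all poles, with the logarithms continued along the flow. We have proved our general result. \emph{For every semiclassical $f$, the generating function is finite on $J$ and is given by Eq.~\eqref{eq:first}. If no simple pole of $R$ has residue $1$, then for $\mu\in J$}
\begin{equation}
M(\mu)=\exp\Big\{\frac c{24}\big(\tau[f_\mu]-\tau[f]\big)-\omega_0\mu\Big\},
\label{eq:main}
\end{equation}
\emph{and $M_F(\mu)=\exp\{\frac c{24}(\tau[f_\mu]+\tau[f_{-\mu}]-2\tau[f])\}$ when $\pm\mu\in J$.} A generating function that is finite near the origin determines its distribution. It also gives a tail bound: for every semiclassical $f$,
\begin{equation}
\mathrm{Prob}(|F|>x)\le 2M_F(b)\,\e^{-bx}
\label{eq:chernoff}
\end{equation}
for all sufficiently small $b>0$.

If $f\propto\prod_a|u-a|^{k_a}$ on its support, then $\Pi$ is constant along the flow, and Eq.~\eqref{eq:main} reads
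\begin{equation}
\Phi(\mu)=\prod_{a\ne b}\left[\frac{a(\mu)-b(\mu)}{a(0)-b(0)}\right]^{\frac{c}{24}\frac{k_ak_b}{k_a-1}} ,
\end{equation}
with the product over ordered pairs of poles. Expressions of this type are known as genus zero Bergman tau functions on Hurwitz spaces~\cite{KK,KS}, which explains our notation. As a check, take $f=Au^{2j}\e^{-bu^2}$. Only $A$ changes under the flow, as $(1-\lambda/\beta)^{-1}$, and $\tau=[1+2j/(2j-1)]\log A$ up to a constant. This reproduces the value $\alpha=c(4j-1)/[24(2j-1)]$ of Ref.~\cite{AF20}.

The semiclassical functions approximate any smooth $f\ge0$ with compact support, say in $(-1,1)$. Let $f_*=\exp[-1/(1-u^2)]$ on this interval and $f_*=0$ elsewhere. Choose polynomials $\Pi_j$ with $\e^{\Pi_j}-(f/f_*+1/j)\to0$ in $C^3[-1,1]$. The semiclassical functions $f_*\e^{\Pi_j}$ converge to $f$ in $C^3$. Their distributions converge weakly to that of $T(f)$, by the continuity property quoted in Appendix~\ref{app}.

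\section{Specific Sampling Functions}
\label{sec:specific}

We now integrate the flow for three classes of functions, each normalized by $\int f=1$.

\subsection{Pearson Functions}

These are the semiclassical functions with
\begin{equation}
R=-\frac{x}{q(x)},\qquad q(x)=b_0+b_1x+b_2x^2,\qquad x=u-u_0,\qquad b_0>0,
\end{equation}
supported on the interval around $u_0$ where $q>0$. They include the Gaussian, powers of the Lorentzian and the inverse Gamma functions, which were solved in Refs.~\cite{FFR10,FH19}. They also include the skewed (type IV) Lorentzians and the Gamma, beta and beta prime densities.

With $y=w-u_0$, the kernel in Eq.~\eqref{eq:S} is $(b_0-b_2xy)/[q(x)q(y)]$. From $f'=-xf/q$ we have $\int xf/q=0$ and $\int x^2f/q=1$. Hence $b_0\int f/q=1-b_2$ and $S=(1-b_2)/(2\pi q)$. Because $b_0/q=1+(b_1+b_2x)R$, this may be written as
\begin{equation}
f\star f=\frac f\beta+[f,m],\qquad \frac1\beta=\frac{1-b_2^2}{2\pi b_0},\qquad m=\frac{1-b_2}{2\pi b_0}(b_1+b_2x).
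\end{equation}
Let $\gamma_s$ be the affine flow of the vector field $m$, and set $\gamma_s^*f=(f\circ\gamma_s)/\gamma_s'$. The operation $\gamma_s^*$ commutes with $\star$ and leaves $\omega_0[f]$ unchanged. The flow is therefore solved by $f_\lambda=A\,\gamma_s^*f$, with $A=(1-\lambda/\beta)^{-1}$ and $\dot s=A$. Equation~\eqref{eq:first} now gives $\Phi=(1-\mu/\beta)^{-\alpha}$ with $\alpha=\beta\omega_0$.

To evaluate $\omega_0=c\,m_2/(48\pi)$, where $m_j=\int x^jf/q^2$, we integrate $(f/q)'$ and $(xf/q)'$ and use the value of $\int f/q$. This gives
\begin{equation}
(1+2b_2)m_1+b_1m_0=0,\qquad b_0m_0=(1+b_2)m_2,\qquad b_0m_0+b_1m_1+b_2m_2=\frac{1-b_2}{b_0}.
\end{equation}
The second relation, together with $b_0\int f/q=1-b_2$, shows that $|b_2|<1$, so $\beta>0$. Solving for $m_2$, we conclude that \emph{every Pearson function gives a shifted Gamma distribution for $T(f)$ and the distribution~\eqref{eq:VG} for the flux, with}
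\begin{equation}
\alpha=\frac{c}{24}\,\frac{b_0(1+2b_2)}{(1+b_2)\,[\,b_0(1+2b_2)^2-b_1^2(1+b_2)\,]},\qquad \beta=\frac{2\pi b_0}{1-b_2^2}.
\label{eq:pearson}
\end{equation}
The Gaussian ($b_0=\frac12$, $b_1=b_2=0$) has $\alpha=c/24$ and $\beta=\pi$. The Lorentzian ($b_0=b_2=\frac12$, $b_1=0$) has $\alpha=c/72$ and $\beta=4\pi/3$. Both agree with Ref.~\cite{FF24}. For the compactly supported function $f\propto(1-u^2)^k$ on $[-1,1]$, with $k>3/2$, we find
\begin{equation}
\alpha=\frac{c\,k^2}{12(k-1)(2k-1)},\qquad\beta=\frac{4\pi k}{4k^2-1}.
\end{equation}

\subsection{Reciprocal Polynomials}

Let $f=1/Q$, where $Q$ is a polynomial of degree $2n$ which is positive on the real axis and has simple zeros $a_1,\dots,a_{2n}$. Here $R=-Q'/Q$, and Eqs.~\eqref{eq:S} and~\eqref{eq:ODE} give $\dot Q=(CQ)'$. Writing $Q(z)=[Q(z)-Q(w)]+Q(w)$ under the integral for $C$, and taking principal values at infinity, shows that
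\begin{equation}
C(z)Q(z)=U(z)+\tfrac i2\sgn\mathrm{Im}\,z,
\end{equation}
where $U$ is a real polynomial of degree at most $2n-1$. Choose a primitive $V$ of $Q$ with $\dot V=U$. The two leading coefficients of $V$ are then conserved. Since $V'(a_j)=Q(a_j)=0$, the critical values $V(a_j)$ move with the constant velocities $U(a_j)=-\frac i2\sgn\mathrm{Im}\,a_j$. Thus
\begin{equation}
V_\mu(a_j(\mu))=V_0(a_j(0))-\tfrac{i}{2}\mu\,\sgn\mathrm{Im}\,a_j .
\end{equation}
These algebraic equations determine the other $2n$ coefficients of $V_\mu$ locally, because their Jacobian is the Vandermonde determinant of the $a_j$. Equation~\eqref{eq:tau1} gives $\tau=-\frac12\sum_j\log Q'(a_j)$, and so
\begin{equation}
\Phi(\mu)=\left(\frac{\mathrm{Disc}\,Q_0}{\mathrm{Disc}\,Q_\mu}\right)^{c/48},\qquad Q_\mu=V_\mu',
\label{eq:disc}
\end{equation}
where Disc is the discriminant. Hence $\Phi$ and $M_F$ are powers of algebraic functions.

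\subsection{The Bump Function}

Consider the smooth, compactly supported functions
\begin{equation}
f(u)=A\exp\left(-\frac{2\zeta\ell^2}{\ell^2-u^2}\right)\quad(|u|<\ell),\qquad f(u)=0\quad(|u|\ge\ell).
\label{eq:bumpdef}
\end{equation}
We take $\ell=1$ and $\zeta=\zeta_0>0$ at $\lambda=0$. The standard bump function has $\zeta_0=\frac12$. In terms of modified Bessel functions of argument $\zeta$, define
\begin{equation}
\cK=K_0+K_1,\qquad\cI=I_0-I_1,\qquad r=\frac{\cI}{\cK},\qquad\Lambda=\e^{\zeta/2}\cK ,
\end{equation}
and let $r_0$ and $\Lambda_0$ be the values at $\zeta_0$. The recurrence relations and the Wronskian $I_0K_1+I_1K_0=1/\zeta$ give
\begin{equation}
(\zeta\e^\zeta\cK)'=\e^\zeta K_0,\qquad r'=\frac1{\zeta^2\cK^2}.
\label{eq:bessel}
\end{equation}
In particular, $r$ increases from $0$ to $\infty$ on the positive axis.

Put $y=\ell^2-u^2$ and $\kappa=2\zeta\ell^2$, so that $R=-2\kappa u/y^2$. Because $f$ is even, the kernel in Eq.~\eqref{eq:S} can be replaced by its even part in $w$, which is $[uR(u)-wR(w)]/(w^2-u^2)$. The result is
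\begin{equation}
S=\kappa\left(\frac{\ell^2s_1}{y^2}+\frac{\ell^2s_2-s_1}{y}\right),\qquad s_j=\frac1\pi\int\frac{f}{y^j}\,du .
\end{equation}
The substitution $u=\ell\tanh(t/2)$ gives $s_1=A\e^{-\zeta}K_0/(\pi\ell)$ and $\ell^2s_2=A\e^{-\zeta}\cK/(2\pi\ell)$. Comparing $S$ with $\dot\phi=\dot A/A-\dot\kappa/y+2\kappa\ell\dot\ell/y^2$, we see that the form~\eqref{eq:bumpdef} is preserved, with
\begin{equation}
\dot A=0,\qquad\dot\ell=\frac{A}{2\pi}\e^{-\zeta}K_0,\qquad\dot\zeta=-\frac{A}{2\pi\ell}\,\zeta\e^{-\zeta}\cK .
\end{equation}
By Eq.~\eqref{eq:bessel}, the quantity $h_0=\ell\zeta\e^\zeta\cK$ is conserved, and $\dot r=-A/(2\pi h_0)$ is constant. The solution therefore exists for all $\lambda<\beta=2\pi h_0r_0/A$.

At each of the double poles $u=\pm\ell$ we have $\phi_a=\log A-\zeta/2$ and $N_a(x)=\mp\zeta\ell+O(x^2)$. Up to a constant, Eq.~\eqref{eq:tau2} gives $\tau=-2\zeta-4\log(\zeta\ell)=4\log\Lambda$. \emph{The generating function for the bump function is therefore}
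\begin{equation}
\Phi(\mu)=\left(\frac{\Lambda(\zeta)}{\Lambda_0}\right)^{c/6},\qquad\text{\emph{where}}\qquad r(\zeta)=r_0\left(1-\frac\mu\beta\right),\quad\mu<\beta .
\label{eq:bump}
\end{equation}
The normalization is $1/A=2\zeta_0\e^{-\zeta_0}(K_1-K_0)$, as one checks by differentiating $\int f/A$ with respect to $\zeta_0$. With all Bessel functions evaluated at $\zeta_0$, we then have
\begin{equation}
\beta=4\pi\zeta_0^2\,(K_1-K_0)(I_0-I_1),\qquad
\omega_0=\frac{c}{24}\,\dot\tau(0)=\frac{c}{48\pi}\,\frac{\zeta_0\cK+2K_1}{\zeta_0(K_1-K_0)} .
\label{eq:beta}
\end{equation}
Tabulated values give $\beta\approx1.85$ for $\zeta_0=\frac12$. For large $\zeta_0$ we recover the values $\beta\sim\pi/(2\zeta_0)$ and $\omega_0\sim c\zeta_0/(12\pi)$ of the Gaussian $\e^{-2\zeta_0u^2}$.

\section{The Flux Distribution for the Bump Function}
\label{sec:bump}

\subsection{Analytic Continuation}

To invert Eq.~\eqref{eq:bump} we need $\zeta$ as a function of complex $r$. Consider the cut plane $|\arg\zeta|<\pi$ together with its two edges. The usual integral representations of $K_0$ and $K_1$ give
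\begin{equation}
\zeta\e^\zeta\cK=\int_0^\infty\e^{-t}\,t^{-1/2}(2\zeta+t)^{1/2}\,dt,
\end{equation}
whose real part is positive on this region. Thus $r$ and $\log\Lambda$ are holomorphic in the cut plane and continuous on its edges, and $r'\ne0$ by Eq.~\eqref{eq:bessel}. As $\zeta\to0$,
\begin{equation}
r\sim\zeta,\qquad r'\to1,\qquad r\Lambda=\e^{\zeta/2}\cI=1+O(\zeta).
\label{eq:zero}
\end{equation}

The continuation formula 10.34.2 of Ref.~\cite{NIST} gives $\cK(\zeta)\pm i\pi\cI(\zeta)=(K_0-K_1)(\zeta\e^{\mp i\pi})$. This has two consequences. First, on the edges $\zeta=x\e^{\pm i\pi}$, $x>0$, we have
\begin{equation}
\frac1r=\mp i\pi-\frac{K_1(x)-K_0(x)}{I_0(x)+I_1(x)} .
\end{equation}
As $K_1>K_0$, the edges are mapped into the closed semicircles $\Gamma_\pm$ which join $0$ to $\pm i/\pi$ in the left half-plane. Second, the expansion 10.40.2 of Ref.~\cite{NIST} shows that, uniformly as $\zeta\to\infty$ with $0\le\pm\arg\zeta\le\pi$,
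\begin{equation}
r\mp\frac i\pi=\frac{\e^{2\zeta}}{4\pi\zeta}\,[1+O(\zeta^{-1})],\qquad
\Lambda^4=\frac{4\pi^2\e^{-2\zeta}}{\zeta^2}\,[1+O(\zeta^{-1})].
\label{eq:inf}
\end{equation}

Let $\mathcal D$ be the complement of $(-\infty,0]\cup\Gamma_+\cup\Gamma_-$, a simply connected domain. We claim that $\zeta(r)$ extends holomorphically from the positive axis to $\mathcal D$. By the monodromy theorem, it is enough to continue it along every path in $\mathcal D$. Suppose that the continuation first fails at a point $r_*\in\mathcal D$. As $r\to r_*$ along the path, $\zeta$ has no limit point in the cut plane, because $r'\ne0$ there. It has no limit point at $0$ or on an edge, because $r_*\notin\Gamma_\pm$. Hence $\zeta\to\infty$. Since $r$ stays bounded, $\zeta$ eventually avoids the positive axis, and so remains in one half-plane. By Eq.~\eqref{eq:inf}, $\e^{2\zeta}/\zeta$ tends to the nonzero limit $4\pi(r_*\mp i/\pi)$. Its continuous logarithm $2\zeta-\log\zeta$ must then converge, which contradicts $\zeta\to\infty$. This proves the claim.

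We need three estimates. For bounded $\zeta$ the product $r\Lambda$ is bounded, and for large $\zeta$ so is $(r\mp i/\pi)\Lambda^4$. Throughout $\mathcal D$, therefore,
\begin{equation}
|\Lambda|^4\le\text{const}\,\big(|r|^{-4}+|r-i/\pi|^{-1}+|r+i/\pi|^{-1}\big).
\label{eq:bound}
\end{equation}
For the other two, we continue $\zeta(r)$ from the positive axis along circular arcs with $|\arg r|\le\pi-\epsilon$. On small arcs $d\log\zeta/d\log r\to1$ by Eq.~\eqref{eq:zero}, so $\zeta\sim r$. On large arcs $d\zeta/d\log r=\zeta^2\cK\cI\to\frac12$, so $\zeta=\zeta(|r|)+\frac i2\arg r+o(1)$, where $\zeta(|r|)\sim\frac12\log|r|$. Uniformly in such sectors,
\begin{equation}
\Lambda=\frac{1+O(r)}{r}\quad(r\to0),\qquad\quad\Lambda\sim\left(\frac{8\pi}{r\log^3|r|}\right)^{1/4}\quad(r\to\infty).
\label{eq:ends}
\end{equation}

In the $\mu$ plane, we have shown that $\Phi$ is holomorphic apart from three cuts in $\mathrm{Re}\,\mu\ge\beta$. These are the ray $[\beta,\infty)$ and two semicircles joining $\beta$ to $\beta\pm i\beta'$, where $\beta'=\beta/(\pi r_0)$. In particular, Eq.~\eqref{eq:bump} gives the characteristic function $M_F(it)=|\Phi(it)|^2$. This tends to zero at infinity, so the flux distribution has no atom at $F=0$. For $F>0$ its density is
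\begin{equation}
P_F(F)=P_F(-F)=\frac1{2\pi i}\int_{\mathcal C}\Phi(\mu)\Phi(-\mu)\,\e^{-\mu F}\,d\mu .
\label{eq:PF}
\end{equation}
Here $\mathcal C$ is any deformation of the imaginary axis which passes to the left of the cuts and ends in rays directed into the right half-plane. To justify this, integrate the distribution against a test function supported in $(0,\infty)$. Its Laplace transform decays rapidly in $\mathrm{Re}\,\mu\ge0$, and $M_F$ is bounded at infinity there. We may therefore deform the Fourier inversion contour and then exchange the integrations.

The same argument applies to $\Phi$ alone. Take a contour consisting of a large arc and two rays in the $r$ plane, change variables to $\zeta$, and deform the ends using Eq.~\eqref{eq:inf}. This removes the implicit function and gives, for $y>0$,
\begin{equation}
P_R(y-\omega_0)=\frac{\beta}{2\pi i\,r_0}\int_{+\infty-i\pi/2}^{+\infty+i\pi/2}\left(\frac{\Lambda(\zeta)}{\Lambda_0}\right)^{c/6}\exp\Big[\beta y\Big(\frac{r(\zeta)}{r_0}-1\Big)\Big]\frac{d\zeta}{\zeta^2\cK(\zeta)^2},
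\label{eq:PR}
\end{equation}
along a path in $\mathrm{Re}\,\zeta>0$. Replacing $c$ by $2c$, both here and in $\omega_0$, gives the distribution of the energy density. The joint distribution follows from Eq.~\eqref{eq:joint}.

\subsection{Large Fluctuations}

Take $\mathcal C$ in Eq.~\eqref{eq:PF} to be the polygonal line
\begin{equation}
\mu=\beta+iv+\tfrac12\,\mathrm{dist}(v,\{0,\pm\beta'\}),\qquad v\in\mathbb R,
\end{equation}
indented to the left of $\beta$ and $\beta\pm i\beta'$ by arcs of radius $1/F$. For $0<|v|<\beta'$ this line runs inside the two half-discs, so it avoids the cuts. On $\mathcal C$ the factor $\Phi(-\mu)$ is holomorphic and bounded.

The parts of $\mathcal C$ outside fixed neighborhoods of the three singular points contribute $O(\e^{-(\beta+\delta)F})$ for some $\delta>0$. Near $\beta\pm i\beta'$, Eq.~\eqref{eq:bound} gives $\Phi=O(|\mu-\beta\mp i\beta'|^{-c/24})$, so these two neighborhoods contribute $O(F^{c/24-1}\e^{-\beta F})$. Near $\beta$, Eq.~\eqref{eq:ends} gives
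\begin{equation}
\Phi(\mu)\Phi(-\mu)=\Phi(-\beta)\left(\frac{\beta}{r_0\Lambda_0}\right)^{c/6}(\beta-\mu)^{-c/6}\,[1+O(\beta-\mu)].
\end{equation}
The leading term is evaluated by Hankel's integral for $1/\Gamma$, and the remainder is smaller by a factor $O(1/F)$. Thus, as $|F|\to\infty$,
\begin{equation}
P_F(F)=\frac{1}{\Gamma(c/6)}\left(\frac{\beta\,\Lambda(\zeta_1)}{r_0\Lambda_0^2}\right)^{c/6}|F|^{c/6-1}\,\e^{-\beta|F|}\,\big[1+O(|F|^{-1}+|F|^{-c/8})\big],
\label{eq:tail}
\end{equation}
where $\zeta_1>0$ is defined by $r(\zeta_1)=2r_0$, and $\beta$ is given in Eq.~\eqref{eq:beta}.

This may be compared with the heuristic estimate in Sec.~V\,C of Ref.~\cite{FF24}. There a compactly supported function with $\hat f\sim\e^{-a|\nu|^{\alpha_p}}$ is assigned the tail $\e^{-\beta|F|^{\alpha_p}}$. The transform of the bump function oscillates within an envelope with $\alpha_p=\frac12$~\cite{Johnson}, yet its tail is exponential. The envelope of $\hat f$ therefore does not determine the tail, and a finite sampling time does not force it to be heavy. The estimate in Ref.~\cite{FF24} rests on Ref.~\cite{FF15}, where self-convolution is used to construct functions with nonoscillating transforms. We make no claim about those functions.

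\subsection{Small Fluctuations}

By Eq.~\eqref{eq:ends}, as $t\to\infty$ in a narrow sector around the positive axis,
\begin{equation}
M_F(it)\sim\left(\frac{E}{t\log^3|t|}\right)^{c/12},\qquad E=\frac{8\pi\beta}{r_0\Lambda_0^4}.
\label{eq:larget}
\end{equation}
If $c\ge12$, the characteristic function is integrable, so $P_F$ is bounded and continuous. If $c<12$, take $\mathcal C$ to consist of two conjugate rays from the origin, close to the imaginary axis. For a small $\theta>0$ this gives
\begin{equation}
P_F(F)=\frac1{\pi F}\,\mathrm{Re}\int_0^{\infty\e^{-i\theta}}M_F(is/F)\,\e^{-is}\,ds .
\end{equation}
On the ray, $|M_F(it)|\le\text{const}\,[\,|t|\log^3(2+|t|)\,]^{-c/12}$. For $F<1$ we also have
\begin{equation}
\frac{\log(1/F)}{\log(2+|s|/F)}\le1+\frac{|\log|s||}{\log2}.
\end{equation}
After division by $[F/\log^3(1/F)]^{c/12}$, the integrand is thus dominated by an integrable function of $s$, and we may insert Eq.~\eqref{eq:larget}. The remaining integral is
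\begin{equation}
\mathrm{Re}\int_0^{\infty\e^{-i\theta}} s^{-c/12}\e^{-is}\,ds=\Gamma(1-c/12)\sin(\pi c/24).
\end{equation}
The reflection formula for $\Gamma$ now gives, as $F\to0$,
\begin{equation}
P_F(F)\sim\frac{E^{c/12}}{2\,\Gamma(c/12)\cos(\pi c/24)}\;\frac{|F|^{c/12-1}}{[\log(1/|F|)]^{c/4}}\qquad(c<12).
\label{eq:origin}
\end{equation}

For a massless scalar field, $c=1$, the singularity is $|F|^{-11/12}[\log(1/|F|)]^{-1/4}$ and the tail is $|F|^{-5/6}\e^{-\beta|F|}$. Apart from the logarithm, the behavior at the origin is that of Eq.~\eqref{eq:VG} with the Gaussian value $\alpha=c/24$. The tail, however, corresponds to $\alpha=c/6$. No variance-gamma distribution has both properties.

\section{Summary}
\label{sec:sum}

For semiclassical sampling functions, the flow equation reduces to finitely many ordinary differential equations, and the generating function of the stress tensor is an explicit function of their solution. The flux always has a tail that decays at least exponentially. The variance-gamma distribution of Ref.~\cite{FF24} extends to the Pearson functions, some of which describe measurements of finite duration. Reciprocal polynomials give powers of algebraic functions.

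For the smooth bump function we have found the distributions of the flux and energy density, and their joint distribution, together with the behavior of $P_F$ at both extremes. Equation~\eqref{eq:PR} could serve as the input for the simulations proposed in Ref.~\cite{FF24}, with a sampling function that is switched on and off smoothly.

We have not integrated Eq.~\eqref{eq:ODE} in closed form for an arbitrary $R$, and in that generality Eq.~\eqref{eq:chernoff} does not identify the optimal decay rate. It would also be interesting to know whether the power $c/12-1$ in Eq.~\eqref{eq:origin} holds for all smooth functions that are positive on a bounded interval and vanish outside it.

\appendix
\section{The flow equation and the characteristic function}
\label{app}

Here we prove Eq.~\eqref{eq:W} for a regular solution. We work on the circle, where $T(f)=\sum_n\tilde f_nL_n$ for $\tilde f=\sum_n\tilde f_n\e^{in\theta}$. The bracket $[f,g]$ has the same form in $\theta$ as in $u$. Let $\Omega$ be the vacuum vector.

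Two known results are used. First, suppose that $\tilde f$ is real and $\|f\|_*=\sum_n(1+|n|^{3/2})|\tilde f_n|$ is finite. Then $T(f)$ is essentially self-adjoint on any core for $L_0$, and $\|T(f)v\|\le\text{const}\,\|f\|_*\|(1+L_0)v\|$; see Sec.~4 of Ref.~\cite{CW}. Convergence of $\tilde f$ in $H^s$ with $s>2$ implies convergence in this norm. It therefore implies strong resolvent convergence of $T(f)$, and locally uniform convergence of the characteristic functions. Second, for smooth real $\tilde h$, the unitaries $\e^{isT(h)}$ act continuously on the smooth vectors of $L_0$, and implement diffeomorphisms with the usual Schwarzian transformation law~\cite{GW,FH05}.

We start with a bound on matrix elements, using the argument behind the quantum inequality of Ref.~\cite{FH05}. Let $\tilde h>0$ be smooth, with mean $h_1$ and harmonic mean $h_2\le h_1$. A diffeomorphism with derivative $h_2/\tilde h$ makes the vector field $\tilde h$ constant. It shows that $T(h)$ is unitarily equivalent to
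\begin{equation}
h_2L_0+\frac c{24}(h_1-h_2)-\frac c{48\pi}\int\frac{\tilde h'^2}{\tilde h}\,d\theta\;\ge\;-\frac c{48\pi}\int\frac{\tilde h'^2}{\tilde h}\,d\theta .
\end{equation}
Apply this to $1\pm\tilde h$, where $\tilde h$ is now any real smooth function that is small in $H^1$, and then rescale. With $\|v\|_+^2=\langle v,(1+L_0)v\rangle$, we obtain
\begin{equation}
|\langle v,T(h)w\rangle|\le C_1\|\tilde h\|_{H^1}\|v\|_+\|w\|_+
\label{eq:form}
\end{equation}
for smooth vectors $v$ and $w$, where $C_1$ depends only on $c$. The operator $i[L_0,T(h)]$ is the stress tensor smeared with $-\tilde h'$. Gronwall's inequality therefore gives
\begin{equation}
\|\e^{isT(h)}\Omega\|_+^2\le\exp\big(C_1|s|\,\|\tilde h'\|_{H^1}\big).
\label{eq:gron}
\end{equation}

Next, $g+\frac i2f$ is the boundary value of the bounded holomorphic function $C$ in the upper half-plane, and $2/(1+u^2)=(1+\e^{i\theta})^2/(2\e^{i\theta})$. Hence $\tilde g_n=-\frac i2\tilde f_n$ for $n\le-2$. The coefficients with $n\ge2$ follow by complex conjugation. The remaining three are continuous in $\lambda$, because $g$ is continuous in $L^2(\mathbb R)$. Thus $\tilde g$ is continuous in $H^2(S^1)$.

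Let $f^N$ and $g^N$ be obtained by keeping only the modes with $|n|\le N$, and put $X=T(f^N)$ and $Z=T(g^N)$. Since $L_n\Omega=0$ for $n\ge-1$, we have $Z\Omega=-\frac i2X\Omega$. The Virasoro relations give
\begin{equation}
i[X,Z]=T([f^N,g^N])+G_2[f^N],
\end{equation}
where the constant is identified by taking the vacuum expectation value. It follows that
\begin{equation}
\dot X=i[X,Z]-G_2[f^N]+T(\Delta^N),\qquad \Delta^N=\dot f^N-[f^N,g^N].
\end{equation}
Because $H^1(S^1)$ is an algebra and $\dot f=[f,g]$, we have $\tilde\Delta^N\to0$ in $H^1$, with bounds that are locally uniform in $\lambda$.

Set $\chi^N(\lambda,t)=\langle\e^{itX}\rangle$. Duhamel's formula gives
\begin{equation}
\partial_\lambda\chi^N=i\int_0^t\langle\e^{-isX}\Omega,\dot X\,\e^{i(t-s)X}\Omega\rangle\,ds
=i\langle[\e^{itX},Z]\rangle-it\,G_2[f^N]\chi^N+\mathcal E^N,
\end{equation}
where $\mathcal E^N$ is the contribution of $T(\Delta^N)$. By Eqs.~\eqref{eq:form} and~\eqref{eq:gron}, $\mathcal E^N$ is locally bounded, uniformly in $N$, and tends to zero. The relation $Z\Omega=-\frac i2X\Omega$ gives $i\langle[\e^{itX},Z]\rangle=\langle X\e^{itX}\rangle=-i\partial_t\chi^N$. Letting $N\to\infty$, we find that the continuous function $\chi(\lambda,t)=\langle\e^{itT(f_\lambda)}\rangle$ satisfies
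\begin{equation}
\partial_\lambda\chi=-i\partial_t\chi-it\,G_2[f_\lambda]\,\chi
\end{equation}
in the sense of distributions.

Finally, let $W(\mu)$ be the right-hand side of Eq.~\eqref{eq:W}, so that $W(0)=W'(0)=0$ and $W''(\lambda)=G_2[f_\lambda]$. Define
\begin{equation}
\Psi(\lambda+it)=\exp[W(\lambda)+itW'(\lambda)]\,\chi(\lambda,t).
\end{equation}
The equation for $\chi$ becomes the Cauchy--Riemann equation $\partial_\lambda\Psi=-i\partial_t\Psi$. By Weyl's lemma, $\Psi$ is holomorphic in the strip $\lambda\in J$. On the imaginary axis it is the characteristic function of $T(f)$. A characteristic function with a holomorphic extension to such a strip has finite exponential moments there, and these equal the extension; see Chapter~7 of Ref.~\cite{Lukacs}. Hence $M(\mu)=\Psi(\mu)=\e^{W(\mu)}$ for all $\mu\in J$.

\end{document}
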